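# Classification of integrable two-vector evolution equations of Schrödinger type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotropic second order systems with two vector unknowns are classified without assuming that they are polynomial or homogeneous. Up to point transformations, the non-linearizable systems with a higher symmetry of any order other than five belong to four families. Every member has an infinite commuting hierarchy. The polynomial members are listed, and for positive weight the classification is extended to all even orders.

## 1. Introduction

The existence of higher symmetries is the usual criterion for classifying integrable evolution equations in 1+1 dimensions [2, 3]. We apply it to systems with two vector unknowns. The basic example is the vector nonlinear Schrödinger (NLS) system
$$U_t=U_{xx}+\{U,V,U\},\qquad V_t=-V_{xx}-\{V,U,V\},\tag{1}$$
where
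$$\{X,Y,Z\}=\langle X,Y\rangle Z+\langle Y,Z\rangle X-\varepsilon\langle X,Z\rangle Y,\qquad \varepsilon=0\text{ or }1.$$
Svinolupov [4] explained its integrability by the fact that this is a Jordan triple product.

Sokolov and Wolf [1] classified the isotropic systems $U_t=U_{xx}+\dots,\ V_t=-V_{xx}+\dots$ by computer algebra. They assumed that

- the system is polynomial;
- it is homogeneous, with $U,V$ of weight $\lambda\in\{2,1,\frac12\}$ and $D=\partial_x$ of weight 1;
- it has a symmetry of order three;
- this holds in every dimension with the same coefficients.

They obtained the systems (1) and six two-parameter families of weight $\frac12$. We call these SW1–SW6, in the order of [1, Section 3]. Lax pairs for SW2 and SW4 were given by Tsuchida and Wadati [5], and derivative NLS systems of Jordan type appear in [6, 7].

The method of [1] was later applied to scalar–vector systems [8] and to hyperbolic equations [9], again with prescribed weights and orders. Stronger results exist for two *scalar* unknowns. Mikhailov, Shabat and Yamilov [2] classified the non-polynomial second order systems with higher conservation laws. Sanders and Wang [10] treated homogeneous second order systems with symmetries of any order. Mikhailov, Novikov and Wang [11] recently treated polynomial systems of odd order. For two vector unknowns we know of no classification beyond [1].

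In this paper all four assumptions are removed, and the two leading coefficients may be any distinct nonzero numbers. Theorem 1 gives four families, with 3, 3, 6 and 6 parameters, and proves that all their members are integrable. The only excluded order of a higher symmetry is five, and this exception is genuine. Theorem 2 lists the polynomial members. Theorem 3 shows that, for positive weight, systems of higher even order give no new hierarchies.

We use the symbolic method of [3, 10]. The key step is to evaluate the quintic part of the symmetry condition at a double resonance. This gives a classical Yang–Baxter equation for the cubic terms, which is independent of the symmetry and can be solved by hand. The links between integrability, resonances and factorized scattering go back to Kulish [12] and to Zakharov and Schulman [13]. The existence proof uses Fordy's hierarchies [6], inverse Miura maps as in Tsuchida [14], and gauge transformations of the kind used in [2, 15].

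## 2. Integrable second order systems with two vector unknowns

### 2.1 The class of systems

Fix $N\ge3$ and let $w=(U,V)\in\mathbb C^N\oplus\mathbb C^N$. A *field* $K=(K^+,K^-)$ is an $O(N)$-equivariant formal power series in $w$ and finitely many derivatives $w_i=D^iw$. Its part of degree $d$ is denoted $K^{(d)}$; only odd $d$ occur. A field is *neutral* if it is invariant under $(U,V)\mapsto(cU,c^{-1}V)$.

We consider systems $w_t=F$ of the form
$$\begin{aligned}U_t&=c_+U_{xx}+f_1U_x+f_2V_x+f_3U+f_4V,\\ V_t&=c_-V_{xx}+f_5U_x+f_6V_x+f_7U+f_8V.\end{aligned}\tag{2}$$
The $f_i$ are power series, without constant terms, in the scalar products of $U,V,U_x,V_x$. We assume $c_+c_-\ne0$ and $c_+\neq c_-$, and scale $t$ so that $c_+=1$.

A *symmetry of order $m$* is a field commuting with $F$ whose linear part is $(\Omega_+(D)U,\Omega_-(D)V)$, where both polynomials $\Omega_\pm$ have degree $m$. Nothing is assumed about its nonlinear terms.

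Two systems are *equivalent* if they are related by a point transformation
$$U\mapsto f_+(\langle U,U\rangle)U,\qquad V\mapsto f_-(\langle V,V\rangle)V,\qquad f_\pm(0)=1.\tag{3}$$
For $c_-=-1$ we also use the *involution* $U\leftrightarrow V,\ t\mapsto-t$.

A *hierarchy* is a sequence of commuting, neutral, convergent fields $K_n$, $n\ge0$, such that:

- $K_n$ has order $n$ and linear part $(U_n,(-1)^{n-1}V_n)$;
- $K_0=(U,-V)$, $K_1=w_x$, and $K_2$ has the form (2).

The *cubic data* $L=(L^+,L^-)$ of a field $F$ are defined by taking the coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in the following expressions:
$$\begin{aligned}F^+(\epsilon_1Xe^{px}+\epsilon_3Ze^{rx},\ \epsilon_2Ye^{-px})&\ \longrightarrow\ L^+_{pr}(A)\,Ze^{rx},\\ F^-(\epsilon_1Xe^{px},\ \epsilon_2Ye^{-px}+\epsilon_3Ze^{-rx})&\ \longrightarrow\ -L^-_{pr}(A)^TZe^{-rx}.\end{aligned}$$
Here $A=XY^T$, and $L^\pm_{pr}(A)$ is an $N\times N$ matrix linear in $A$. The data are unchanged by (3). Put
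$$\mathcal D(A)=\operatorname{tr}A+A-\varepsilon A^T,$$
so that $\mathcal D(XY^T)Z=\{X,Y,Z\}$. For example, (1) has $L^\pm=2\mathcal D(A)$.

### 2.2 The classification result

The list consists of four families of data:
$$\begin{aligned}&\text{I}:&&L^+=\mu(r-p)\chi(p)\operatorname{tr}A,&&L^-=\nu(r-p)\chi(p)\operatorname{tr}A;\\ &\text{II}:&&L^+=(r-p)\chi(p)(\mu A+\nu\operatorname{tr}A),&&L^-=\nu(r-p)\chi(p)\operatorname{tr}A;\\ &\text{III}_\varepsilon:&&L^+=\phi(p)\psi(r)\mathcal D(A)+(r-p)\chi(p)\operatorname{tr}A,\quad&&L^-=L^+.\end{aligned}\tag{4}$$
Here $\varepsilon\in\{0,1\}$, the numbers $\mu,\nu$ are arbitrary, and $\phi,\psi,\chi$ are arbitrary polynomials of degrees at most $2,1,1$.

**Theorem 1.**

(a) *Every $L$ in (4) is the cubic data of the member $K_2$ of a hierarchy. Denote this system by $\mathcal S(L)$.*

(b) *Let a system (2) have a symmetry of order $m\ge3$, $m\ne5$. Then either it is equivalent to its linear part, or $c_-=-1$ and, up to the involution, it is equivalent to $\mathcal S(L)$ for exactly one $L$ in (4). If the system is neutral, the transformation (3) is the identity. If the system is convergent, so is the transformation.*

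**Remark 1.** The families of [1] are those whose data are homogeneous of degree one. In terms of the constants $\alpha,\beta$ used there:

| System | Family | Data |
|---|---|---|
| SW1 | I | $\chi=2,\ \mu=\alpha,\ \nu=\beta$ |
| SW2 | III$_0$ | $\phi\psi=2(\alpha-\beta)p,\ \chi=2\alpha$ |
| SW3 | II | $\chi=2,\ \mu=\beta-\alpha,\ \nu=\alpha$ |
| SW4 | III$_0$ | $\phi\psi=2\beta r,\ \chi=2(\alpha-\beta)$ |
| SW5 | III$_1$ | $\phi\psi=4(\alpha-\beta)p,\ \chi=4\alpha$ |
| SW6 | III$_1$ | $\phi\psi=4\beta r,\ \chi=4(\alpha-\beta)$ |

These systems are neutral and have third order symmetries, so each coincides with the corresponding $\mathcal S(L)$.

### 2.3 Necessary conditions

For use in Section 4, let $F$ have linear part $(U_n,c_-V_n)$ with $n\ge2$ even and $c_-\ne0,1$. Let $K$ be a symmetry of order $m\ge2$, with $m\ne n$ and $(n,m)\ne(2,5)$.

To form the *symbol* of $K^{(d)}$, substitute $w=\sum_{i=1}^d\epsilon_iX_ie^{k_ix}$, where $X_i$ lies in the $U$-space or the $V$-space ($\sigma_i=+$ or $-$). Then take the coefficient of $\epsilon_1\cdots\epsilon_de^{(k_1+\dots+k_d)x}$ in $K^{\sigma_0}$. Put
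$$G_K=\Omega_{\sigma_0}(k_1+\dots+k_d)-\sum_{i=1}^d\Omega_{\sigma_i}(k_i),$$
and define $G_F$ likewise. With $[F,K]=K_*F-F_*K$, the symmetry condition in degree $d$ reads
$$G_FK^{(d)}-G_KF^{(d)}=\sum_{i+j=d+1,\ i,j\ge3}[F^{(i)},K^{(j)}].\tag{5}$$
Call the pair $(F,K)$ *resonant* if $c_-=-1$ and $\Omega_-(-p)=-\Omega_+(p)$.

**Lemma 1.** *For $d\geq3$, the polynomials $G_F$ and $G_K$ are coprime, except for the neutral cubic terms of a resonant pair. For those terms, with $(k_1,k_2,k_3)=\pm(p,-q,r)$, the greatest common divisor is $G=\pm2(p-q)(r-q)$.*

*Proof.* Since $G_F$ is homogeneous, a common factor divides the top degree part of $G_K$. By Appendix 1, an irreducible common factor occurs only for $d=3$ and is, after renumbering, $k_1+k_2$. On $k_1+k_2=0$,
$$G_F=(c_{\sigma_0}-c_{\sigma_3})k_3^n-(c_{\sigma_1}+c_{\sigma_2})k_1^n .$$
This vanishes exactly when $\sigma_0=\sigma_3$, $\sigma_1\ne\sigma_2$ and $c_-=-1$. In that case $G_K$ vanishes there exactly when the pair is resonant. The factors are simple, because $G_F/G=\binom n2p^{n-2}$ at $p=q=r$. ∎

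**Lemma 2.** *Let $(F,K)$ and $(\tilde F,\tilde K)$ be commuting pairs with the same linear parts. In the resonant case assume that $F$ and $\tilde F$ have the same neutral cubic terms.*

(a) *If $F,\tilde F$ have the form (2), they are equivalent. If both are also neutral, they are equal.*

(b) *If $F,\tilde F$ are homogeneous with the same $\lambda>0$, they are equal.*

*Proof.* Suppose $F$ and $\tilde F$ agree below degree $d$. Since $G_F\neq0$, equation (5) shows that $K$ and $\tilde K$ do too, and that
$$G_F(K^{(d)}-\tilde K^{(d)})=G_K(F^{(d)}-\tilde F^{(d)}).$$
By Lemma 1, $G_F$ divides the symbol of $F^{(d)}-\tilde F^{(d)}$.

In case (b) this symbol has degree $n-(d-1)\lambda<n$, so it is zero.

In case (a) it has degree at most one in each $k_i$. But $G_F$ has degree two in $k_i$ if $\sigma_i\neq\sigma_0$, and degree one otherwise. So the symbol vanishes unless all $\sigma_i$ are equal, and then its quotient by $G_F$ is independent of the $k_i$. By equivariance the quotient is the symbol of $(c\langle U,U\rangle^jU,\ c'\langle V,V\rangle^jV)$, where $d=2j+1$. Such a difference is removed by a transformation (3), and it is absent if both systems are neutral. Induction on $d$ finishes the proof. ∎

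The same argument for $d=3$ shows that the non-neutral cubic terms of $F$ are removable in case (a) and absent in case (b). For a resonant pair we may therefore write
$$F^{(3)}=G_F'T,\qquad K^{(3)}=G_K'T,\qquad G_F'=G_F/G,\quad G_K'=G_K/G,$$
where $T$ is a neutral cubic field. For $n=2$ we have $T=F^{(3)}$.

If $T$ has order at most one, it is determined by its data. Indeed, if $L=0$, the symbol vanishes at $q=p$ and, by symmetry, at $q=r$. It has degree at most one in $q$, so it is zero.

**Lemma 3.** *The data $L$ of $T$ satisfy, for both signs,*
$$\begin{aligned}(p-q)[L^\pm_{pr}(A),L^\pm_{qr}(B)]={}&(p-r)L^\pm_{qr}\big(L^+_{pq}(A)B-BL^-_{pq}(A)\big)\\&+(q-r)L^\pm_{pr}\big(L^+_{qp}(B)A-AL^-_{qp}(B)\big).\end{aligned}\tag{6}$$

*Proof.* Write $U_p$ for a wave $Xe^{px}$ in $U$, and $V_p$ for a wave $Ye^{-px}$ in $V$. Evaluate (5) for $d=5$ on $U_p,V_p,U_q,V_q,U_r$, with $p,q,r$ generic. Let $A$ and $B$ be the matrices of the first two pairs.

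Here $G_F=G_K=0$, so the symbol of $[F^{(3)},K^{(3)}]$ vanishes. This symbol is a sum over the nine triples of waves on which an inner $T$ can act. Each composition $T(T(\cdot,\cdot,\cdot),\cdot,\cdot)$ has the coefficient
$$(G_F')^{\rm in}(G_K')^{\rm out}-(G_K')^{\rm in}(G_F')^{\rm out}.$$

For each of $G,G_F,G_K$, the inner and outer values add up to zero. Three inner triples contain all of the labels $p,q,r$. For them $G^{\rm in}\neq0$, so $(G'_F)^{\rm in}=(G'_F)^{\rm out}$ and $(G'_K)^{\rm in}=(G'_K)^{\rm out}$. Their coefficients vanish.

In the other six terms, both triples contain a pair with equal labels. On a triple with labels $(p,p,r)$,
$$G_F'=\frac{x_p-x_r}{p-r},\qquad G_K'=\frac{y_p-y_r}{p-r},\qquad x_p=\tfrac n2p^{n-1},\quad y_p=\tfrac12\Omega_+'(p).$$
Hence inner labels $\{p,r\}$ and outer labels $\{q,r\}$ give the coefficient $(p-q)\delta$, where
$$\delta=\frac{(x_p-x_r)(y_q-y_r)-(y_p-y_r)(x_q-x_r)}{(p-q)(p-r)(q-r)}.$$
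The function $\delta$ is symmetric in $p,q,r$. It is nonzero because $1,x_p,y_p$ are linearly independent.

Divide the sum by $\delta$. The two inner triples containing $U_r$ give the commutator in (6), and the other four give its right-hand side. This proves (6) for $L^+$. Replacing $U_r$ by $V_r$ and transposing gives (6) for $L^-$. ∎

**Lemma 4.** *If $T$ has order at most one, then $L$ belongs to (4), up to the involution.*

*Proof.* By equivariance,
$$L^\pm_{pr}(A)=\alpha^\pm_{pr}\operatorname{tr}A+\beta^\pm_{pr}A+\gamma^\pm_{pr}A^T.$$
The coefficients have degree at most two in $p$ and at most one in $r$. Symmetry in the two like waves gives $\alpha^\pm_{pp}=\beta^\pm_{pp}$.

For $N\ge3$, the fifteen complete pairings of six vectors are linearly independent, so we may compare coefficients in (6). Below, $\alpha,\beta,\gamma$ without a superscript carry one common sign, which is arbitrary. The terms $AB$; $A^TB$ and $BA^T$; and $(\operatorname{tr}A)B$ give, respectively,
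$$(p-q)\beta_{pr}\beta_{qr}=(p-r)\beta_{qr}\beta^+_{pq}-(q-r)\beta_{pr}\beta^-_{qp},\tag{7}$$
$$(p-q)\gamma_{pr}\beta_{qr}=(p-r)\beta_{qr}\gamma^\tau_{pq}+(q-r)\gamma_{pr}\gamma^\tau_{qp}\qquad(\tau=\pm),\tag{8}$$
$$\beta_{qr}(\alpha^+_{pq}-\alpha^-_{pq})=0.\tag{9}$$
The terms $\operatorname{tr}A\operatorname{tr}B$ and $\operatorname{tr}AB$ give
$$(p-r)\alpha_{qr}\Delta_{pq}+(q-r)\alpha_{pr}\Delta_{qp}=0\quad\text{for }\Delta=\alpha^+-\alpha^-\text{ and }\Delta=\beta^+-\beta^-.\tag{10}$$

Suppose $\gamma_{pp}\equiv0$ for both signs. Then $\gamma_{pr}=(r-p)c(p)$, and (8), with $\tau$ the sign of $\gamma$, gives $c(p)c(q)=0$. Otherwise, (8) at $r=p$ gives $\gamma^+=\gamma^-=-\beta^+=-\beta^-$. Thus $\gamma^\pm=-\varepsilon\beta^\pm$ with $\varepsilon\in\{0,1\}$, and $\varepsilon=1$ requires $\beta_{pp}\not\equiv0$.

*Case 1: $\beta_{pp}\not\equiv0$ for some sign.* Putting $r=q$ and $r=p$ in (7) gives $\beta^+=\beta^-$. Write $\beta_{pr}=\beta_0(p)+r\beta_1(p)$. The coefficient of $r^2$ in (7) gives $\beta_0(p)\beta_1(q)=\beta_0(q)\beta_1(p)$, so $\beta_{pr}=\phi(p)\psi(r)$. By (9), $\alpha^+=\alpha^-$. Since $\alpha-\beta$ vanishes at $r=p$, we obtain III$_\varepsilon$.

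*Case 2: $\beta^\pm_{pp}\equiv0$.* Now $\alpha^\pm=(r-p)a^\pm(p)$ and $\beta^\pm=(r-p)b^\pm(p)$. Equation (7) gives $b^+(p)b^-(q)=0$, so after the involution $b^-=0$. Equation (10) says that $a^\pm$ are proportional to $a^+-a^-$ and to $b^+$, whenever these are nonzero. If $b^+=0$, this is family I. Otherwise (9) gives $a^+=a^-$, and we obtain family II. ∎

### 2.4 Construction of the hierarchies

Put $\Lambda=\operatorname{diag}(1,-1)$, acting on $w=(U,V)$.

**Lemma 5.** *Let fields $K_n$ have all the properties of a hierarchy, except that $K_2=J(w)w_{xx}+(\text{terms of order}\le1)$, with $J^2=1$ and $J(0)=\Lambda$. If both eigendistributions of $J$ are integrable, a point transformation turns the $K_n$ into a hierarchy with the same data.*

*Proof.* Let $\bar U$ be constant along the $(-1)$-distribution and equal to $U$ on $V=0$. Define $\bar V$ symmetrically. These functions exist by the Frobenius theorem. They are unique, hence equivariant and neutral. In the new coordinates $J=\Lambda$. The cubic symbol changes by a multiple of $G$, which does not affect the data. ∎

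Now let $z$ be a finite set of potentials for a hierarchy. This means that the convergent equations $z_{t_n}=\rho_n(w,\dots,w_n)$, $n\ge1$, are compatible, where $t_1=x$. Assume that $\rho_1=\theta(w)w_x+\vartheta(w)$.

Let $g(z)=\operatorname{diag}(g^+,g^-)$, with $g(0)=1$, take values in the linear symmetries of the hierarchy. Assume that
$$g^{-1}g_{t_n}=M_n(g^{-1}w,\dots,g^{-1}w_n),$$
where the $M_n$ are equivariant and neutral, and $M_n(0)=0$. Let $\operatorname{diag}(M_p^+(A),M_p^-(A))$ be the value of the quadratic part of $M_1$ on $U=Xe^{px}$, $V=Ye^{-px}$.

**Lemma 6.** *After a point transformation, $\tilde w=g^{-1}w$ satisfies a hierarchy with data*
$$L^++2(r-p)M_p^+(A),\qquad L^--2(r-p)M_p^-(A)^T.$$

*Proof.* We have $g^{-1}w_k=(D+M_1)^k\tilde w$. For $k=1$ this relation can be solved for $g^{-1}w_x$ near the origin. Hence $g^{-1}w_k$ is an analytic function of $\tilde w,\dots,\tilde w_k$. The commuting flows
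$$\tilde w_{t_n}=K_n(g^{-1}w,\dots,g^{-1}w_n)-M_n\tilde w$$
are therefore closed equations for $\tilde w$.

To apply Lemma 5, write $\rho_2=\theta K_2+\Xi$, and regard $\theta$ as a 1-form. Compatibility gives
$$D\Xi=d\theta(K_2,w_x)+d\vartheta(K_2).$$
So $\Xi=\Xi(w,w_x)$, and its Hessian in $w_x$ is $d\theta(\Lambda\,\cdot,\cdot)$. Thus $\Xi$ is at most quadratic in $w_x$. The Hessian is symmetric and $d\theta$ is skew, so $d\theta$ vanishes on each eigenspace of $\Lambda$. Hence the distributions
$$\{dV=0,\ dz=\theta\},\qquad \{dU=0,\ dz=\theta\}$$
are integrable. The map $(w,z)\mapsto\tilde w$ sends them isomorphically onto the eigendistributions of the new leading matrix, which are therefore integrable.

It remains to compute the data. Let $M,M'$ be the quadratic parts of $M_1,M_2$. The cubic terms change by $\Lambda(2Mw_x+M_xw)-M'w$. On a pair $U_p,V_q$, compatibility gives $M'=(p+q)M$. The change is then multiplication by $2(r-q)M$ on a third wave $U_r$, and by $2(r-p)M$ on a third wave $V_r$. In the definition of the data, the term in which $M$ takes the pair with equal labels gives the stated formulas, and the other term vanishes. ∎

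**Lemma 7.** *Let $L$ depend polynomially on parameters. Suppose that on a nonempty Zariski open set it is realized by hierarchies depending locally holomorphically on the parameters. Then it is realized for all parameter values, and the Taylor coefficients of the $K_n$ are polynomials in the parameters.*

*Proof.* The field $K_2^{(3)}$ is linear in $L$. For $d\ge5$, the proof of Lemma 2 shows that
$$(K_2^{(d)},K_3^{(d)})\mapsto G_{K_2}K_3^{(d)}-G_{K_3}K_2^{(d)}$$
is injective on pairs of neutral fields of orders at most 1 and 3. Multiplication by $G_{K_2}$ is injective for $d\geq3$. These linear maps do not depend on the parameters. By (5) and induction, all Taylor coefficients are polynomials in the parameters. They extend to all values, and commutativity persists.

For convergence, take a complex disc centred at a given parameter value whose boundary circle lies in the open set. Cauchy estimates for the Taylor coefficients hold uniformly on the circle. By the maximum principle they hold at the centre. ∎

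By Lemma 7, it is enough to construct generic members of each family.

**Families I and II.** Start from the linear hierarchy, for which every bilinear expression in $U$ and $V$ is a conserved density. For family I take
$$z_x=\langle\chi(D)U,V\rangle,\qquad g^+=(1+z)^\kappa,\qquad g^-=(1+z)^{1-\kappa}.$$
For family II take a matrix potential:
$$z_x=(\chi(D)U)V^T,\qquad g^+=(1+z)\det(1+z)^\kappa,\qquad g^-=\det(1+z)^{-\kappa}.$$
The fluxes are bilinear, and $(1+z)^{-1}z_{t_n}$ is the same bilinear expression in the vectors $g^{-1}w_k$. So Lemma 6 applies. It gives I with $(\mu,\nu)=(2\kappa,2\kappa-2)$, and II with $(\mu,\nu)=(2,2\kappa)$. Since $\chi$ can be rescaled, these are the generic members.

**Family III$_\varepsilon$.** The *shift* $U\mapsto e^{cx}U$, $V\mapsto e^{-cx}V$, followed by a triangular recombination of the flows, replaces $L_{pr}$ by $L_{p-c,r-c}$. Rescaling $U$ multiplies $L$ by a constant. So we may assume
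$$\phi(p)\psi(r)=2r(p-a)(p-b),\qquad ab(a-b)\ne0.$$

Take the Kaup–Newell hierarchy of Appendix 2, with unknowns $Q^\pm$ and Lax matrices $\mathcal B_n(\zeta)$. Its data are $-2r\mathcal D$. Zero curvature makes the Riccati equations
$$\mathsf u_{t_n}=\mathcal B_n^++[\mathcal B_n^0,\mathsf u]-\tfrac12\{\mathsf u,\mathcal B_n^-,\mathsf u\},\qquad \mathsf v_{t_n}=\mathcal B_n^-+[\mathcal B_n^0,\mathsf v]-\tfrac12\{\mathsf v,\mathcal B_n^+,\mathsf v\}$$
compatible. Put $\mathsf u=\zeta u$ at $\zeta^2=a$, and $\mathsf v=\zeta v$ at $\zeta^2=b$. For $n=1$ we get
$$u_x=au+Q^+-\tfrac a2\{u,Q^-,u\},\qquad v_x=-bv+Q^--\tfrac b2\{v,Q^+,v\}.\tag{11}$$
For $n=2$, with $R_3^\pm=\pm Q^\pm_x-\{Q^\pm,Q^\mp,Q^\pm\}$, we get
$$\begin{aligned}u_t&=R_3^++aQ^++a^2u-a\{Q^+,Q^-,u\}-\tfrac a2\{u,R_3^-+aQ^-,u\},\\ v_t&=R_3^-+bQ^--b^2v+b\{Q^-,Q^+,v\}-\tfrac b2\{v,R_3^++bQ^+,v\}.\end{aligned}\tag{12}$$

With $w=(u,v)$, equation (11) has the form $w_x=(au,-bv)+S(w)Q$, where $S(0)=1$. Solving it for $Q$ gives closed commuting flows for $w$, the $n$-th of order $n$.

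The leading matrix of (12) is $S\Lambda S^{-1}$. Its $(+1)$-distribution is spanned by the vector fields $(X,-\frac b2\{v,X,v\})$ with $X$ constant. They commute, because they represent the abelian subalgebra $\mathfrak g_1$ in the Riccati action. The other distribution is treated in the same way, so Lemma 5 applies.

The linear part of (11) is $Q^+=(D-a)u$, $Q^-=(D+b)v$. Its cubic terms contribute only multiples of $G$ to the cubic symbol. Hence the data are multiplied by $(p-a)(b-p)$, and become $2r(p-a)(p-b)\mathcal D$. This is the case $\chi=0$.

The gauge transformation by $\exp\mathsf u$ takes the Lax connection into $\mathfrak g_0\oplus\mathfrak g_{-1}$, with $\mathfrak g_0$-component $\mathcal B_n^0-[\mathsf u,\mathcal B_n^-]$. The trace of this component on $\mathfrak g_1$ is a closed form. Since $\operatorname{tr}\mathcal D(XY^T)=(N+1-\varepsilon)\langle X,Y\rangle$, the density $\langle u,Q^-\rangle$ is conserved by all flows. Likewise, so is $\langle Q^+,v\rangle$.

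Both densities are affine in $w_x$. Apply Lemma 6 with
$$z_x=\kappa_1\langle u,Q^-\rangle+\kappa_2\langle Q^+,v\rangle,\qquad g^\pm=e^{\pm z}.\tag{13}$$
This gives $\chi(p)=2\kappa_1(b-p)+2\kappa_2(p-a)$, which is an arbitrary affine polynomial because $a\ne b$. Part (a) of Theorem 1 is proved.

*Proof of Theorem 1(b).* If the pair $(F,K)$ is not resonant, apply Lemma 2 to it and its linear part.

If it is resonant, Lemmas 3 and 4 put its data in (4), up to the involution. The system $\mathcal S(L)$ has the same neutral cubic terms as $F$. It also has a symmetry $\sum\omega_jK_j$ with the same linear part as $K$, where $\Omega_+(p)=\sum\omega_jp^j$. Lemma 2 gives the equivalence, and $L$ is unique because (3) preserves the data.

Finally, a neutral system is linear on $V=0$. So on $V=0$ the original system is
$$U_t=U_{xx}+\Gamma(U_x,U_x),\qquad \Phi''=\Phi'\Gamma,\qquad \Phi(U)=f_+(\langle U,U\rangle)U.\tag{14}$$
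On a coordinate line this is a linear ordinary differential equation for $\Phi$. Hence $f_+$ converges if $\Gamma$ does, and the same holds for $f_-$. ∎

**Remark 2.** Order five must be excluded. Consider the triangular system
$$U_t=U_{xx}+\langle V,V\rangle V,\qquad V_t=-V_{xx},$$
similar in spirit to Bakirov's example [16]. If $k_0+k_1+k_2+k_3=0$, Newton's identities give $\sum k_i^5=\frac56\sum k_i^2\sum k_i^3$. So (5) has a polynomial solution $K^{(3)}$ for $K^{(1)}=(U_5,V_5)$. The bracket $[F^{(3)},K^{(3)}]$ vanishes, because both fields depend only on $V$ and lie in the $U$-component. Thus there is a symmetry of order five. The cubic term cannot be removed by (3), so by Theorem 1 there is no symmetry of any other order $m\ge3$.

## 3. Integrable polynomial systems

**Theorem 2.** *A nonlinear polynomial system (2) has a symmetry of some order $m\geq3$, $m\ne5$, if and only if $c_-=-1$ and, up to the involution, it is one of the following:*

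(a) *SW1 or SW3;*

(b) *SW2 or SW4 (with $\varepsilon=0$), or SW5 or SW6 (with $\varepsilon=1$), with $\gamma\{U,V,U\}$ added to $U_t$ and $-\gamma\{V,U,V\}$ added to $V_t$;*

(c) *the shifted potential Kaup–Newell system*
$$\begin{aligned}U_t&=U_{xx}+\gamma\{U_x-aU,\ V_x+aV,\ U_x-aU\},\\ V_t&=-V_{xx}+\gamma\{V_x+aV,\ U_x-aU,\ V_x+aV\}.\end{aligned}$$

*Here $a$ and $\gamma$ are arbitrary constants.*

We need an elementary fact.

**Lemma 8.** *Let $R=y(1-ay)(1-by)$, and let $P(y)$ be a polynomial of degree at most two with $P(0)=1$. Define $s=y+O(y^2)$ by $ds/s=P\,dy/R$. If $R/P^2$ is a polynomial in $s$, then $a=b=0$ and $P=1$.*

*Proof.* The function $R/P^2$ is not constant, so it has a pole $y_0\in\mathbb P^1$. Along a path to $y_0$, the continuation of $s$ is unbounded. Hence $P\,dy/R$ also has a pole at $y_0$.

Regard $P$ and $R$ as binary forms of degrees 2 and 4, with multiplicities $i$ and $j$ at $y_0$. The two poles give $i<j<2i$, so $(i,j)=(2,3)$. A triple root of $R$ is possible only at infinity, with $a=b=0$. Then $i=2$ gives $P=1$. ∎

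*Proof of Theorem 2.* First we show that the transformation (3) is trivial. In (14) put $s=\langle U,U\rangle$ and $\varrho=2sf_+'/f_+$. For $X\perp U$,
$$\Gamma(U,X)=\varrho X,\qquad \Gamma(X,X)=\frac{\varrho}{1+\varrho}\,\frac{\langle X,X\rangle}{s}\,U.$$
So $\varrho$ and $\varrho/(1+\varrho)$ are both polynomials in $s$, and $\varrho(0)=0$. Hence $\varrho=0$ and $f_+=1$. Similarly $f_-=1$.

The system is therefore some $\mathcal S(L)$. We distinguish cases by the total degree of $L$ in $p,r$.

**Degree at most one.** Families I and II give (a), by Remark 1. In family III$_\varepsilon$, the polynomial $\chi$ is constant, and $\phi\psi$ equals $c_1p+c_0$ or $c_1r+c_0$. If $c_1\neq0$, the system is a shift of one with $c_0=0$. The shift adds exactly the terms in (b). The case $c_1=0$ follows from the polynomial dependence in Lemma 7.

In the remaining cases we restrict $U$ and $V$ to a common line. Lemmas 1, 2 and 5–7 also hold for $N=1$. Denote the scalar unknowns of the restricted system by $\bar u,\bar v$, and put
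$$s=\bar u\bar v,\qquad \bar\xi=\bar u_x/\bar u,\qquad \bar\eta=\bar v_x/\bar v.$$

**Degree three.** After a shift and a rescaling, $\phi\psi=2r(p-a)(p-b)$. Assume first that $ab(a-b)\ne0$. Normalize the line so that $\{u,v,u\}=2u^2v$. We use (11)–(13), writing the density as $\kappa_1uQ^-+\kappa_2vQ^+$ and putting $y=uv$.

The two eigendistributions are spanned by the vectors $e_+$ and $e_-$ on which $(Q^+,Q^-)$ equals $(u,0)$ and $(0,v)$. With $\tilde u=e^{-z}u$,
$$\begin{aligned}e_+(\log y)&=1-by,&\qquad e_+(\log\tilde u)&=1-\kappa_2y,\\ e_-(\log y)&=1-ay,& e_-(\log\tilde u)&=-(a+\kappa_1)y.\end{aligned}$$
The conditions $e_-(\bar u)=e_+(\bar v)=0$ of Lemma 5 give
$$\frac{d\log s}{d\log y}=\frac{(a+\kappa_1)y}{1-ay}+\frac{1-\kappa_2y}{1-by}.$$
Thus $ds/s=P\,dy/R$, with $R$ as in Lemma 8 and
$$P=1-aby^2-y^2\hat\chi(1/y),\qquad \hat\chi(p)=\kappa_1(b-p)+\kappa_2(p-a).$$
The polynomial $\hat\chi$ is a fixed nonzero multiple of $\chi$.

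By (12), the terms of $w_t$ cubic in first derivatives are those of $-2Q^+Q^-w_x$. The gauge and point transformations preserve this form, because $\Xi$ is at most quadratic. Modulo terms without derivatives,
$$\bar\xi=\frac{Q^+}{u}\,\frac{P}{1-ay},\qquad \bar\eta=\frac{Q^-}{v}\,\frac{P}{1-by}.$$
So the coefficient of $\bar\xi^2\bar\eta$ in $\bar u_t/\bar u$ is $-2R/P^2$.

This is an identity of power series whose coefficients are polynomial in $a,b,\chi$. It therefore holds for all values of these parameters. By Lemma 8, a polynomial system must have $a=b=0$ and $\chi=0$. These are the data of the Kaup–Newell hierarchy written in the potentials $u_x=Q^+$, $v_x=Q^-$. Undoing the shift and the rescaling gives (c).

**Degree two.** Rescaling $x$ and $t$ replaces $L_{pr}$ by $\epsilon^2L_{p/\epsilon,\,r/\epsilon}$. Letting $\epsilon\to0$ and using Lemma 7, we may assume that $L$ is homogeneous. Its restriction to a line is nonzero and has one of the forms

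- (i) $L^+=L^-=2\mu p(r-p)+4hpr$;
- (ii) $L^+=2\mu p(r-p)$, $L^-=2\nu p(r-p)$, with $\mu\ne\nu$.

In case (ii) we may assume $\mu\ne0$, using the involution. In case (i) with $\mu=0$, the system is the Heisenberg model
$$u_t=u_{xx}+\frac{2hvu_x^2}{1-huv},\qquad v_t=-v_{xx}-\frac{2huv_x^2}{1-huv},$$
which is not polynomial. Its flows form a hierarchy and conserve the momentum density $vu_x/(1-huv)$ [17].

For $\mu\neq0$, both cases arise from Lemma 6:

- In (i), start from the Heisenberg model, with $z_x=\mu vu_x/(1-huv)$ and $g^\pm=e^{\pm z}$. Put $y=uv/(1-huv)$ and $A_1=A_2=1+hy$.
- In (ii), use the construction of family I, with $z_x=(\mu-\nu)vu_x$ and $\kappa=\mu/(\mu-\nu)$. Put $y=uv/(1+z)$, $A_1=1-(\mu-\nu)y$ and $A_2=1$.

With $\xi=u_x/u$ and $\eta=v_x/v$, in both cases
$$y_x=y(A_1\xi+A_2\eta),\qquad(\log g^+)_x=\mu y\xi,\qquad(\log g^+)_t=\mu y(u_t/u-A_2\xi\eta).$$
Put $P=1-\mu y$ and $R=yA_1$. The coordinates of Lemma 5 are $\bar u=u/g^+$ and $\bar v=s/\bar u$, where $ds/s=P\,dy/R$. Indeed, then $\bar\xi=P\xi$ and $\bar\eta=(PA_2/A_1)\eta$.

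The mixed term of $\bar u_t/\bar u-\bar\xi_x$ is
$$2\mu yA_2\,\xi\eta=2\mu\,\frac{R}{P^2}\,\bar\xi\bar\eta.$$
Since $P\neq1$, Lemma 8 shows that the system is not polynomial.

Conversely, each system in (a)–(c) has been identified with some $\mathcal S(L)$, so it has symmetries of all orders. ∎

## 4. Integrable systems of higher even order

**Theorem 3.** *Let*
$$U_t=U_n+\cdots,\qquad V_t=c_-V_n+\cdots,\qquad c_-\neq0,1,$$
*be a nonlinear isotropic polynomial system of even order $n$, homogeneous with some weight $\lambda>0$. Suppose it has a symmetry of order $m\ge2$, with $m\neq n$ and $(n,m)\ne(2,5)$. Then $c_-=-1$ and $\lambda\in\{1,\frac12\}$. Up to scaling and the involution, the system is the $n$-th flow of the hierarchy of (1) or of one of SW1–SW6.*

*Proof.* We may replace the symmetry $K$ by its homogeneous component of weight $m$. If the pair is not resonant, or if $T=0$, Lemma 2(b) shows that the system is linear.

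So the pair is resonant, and $T\neq0$ has a homogeneous symbol of degree $2-2\lambda$. This forces $\lambda=1$ or $\lambda=\frac12$, and $T$ has order at most one. By Lemmas 3 and 4, its data $L$ lie in (4), up to the involution. They are homogeneous of degree 0 or 1, so $\mathcal S(L)$ is a rescaling of (1) or one of SW1–SW6.

The hierarchy of $\mathcal S(L)$ is unique by (5), hence homogeneous. Equation (5) also gives $K_n^{(3)}=G_F'T=F^{(3)}$. Now apply Lemma 2(b) to $(F,K)$ and the pair formed by $K_n$ and a multiple of $K_m$. It gives $F=K_n$. ∎

The theorems do not cover equal leading coefficients, lower order linear terms in (2), or odd order systems outside these hierarchies. Nor do they classify the systems whose only higher symmetries have order five.

## Appendix 1. Common factors of sums of powers

**Lemma.** *Let $2\le n<m$ and $d\ge3$, and let all $c_i,e_i$ be nonzero. Suppose $\sum c_ik_i^n$ and $\sum e_ik_i^m$ have an irreducible common factor on the hyperplane $k_0+\dots+k_d=0$. Then $d=3$, and either the factor is $k_i+k_j$, or $(n,m)=(2,5)$.*

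*Proof.* The first step is borrowed from Lie's theory of translation surfaces. Let $C$ be the zero set of the factor, of codimension two in $\mathbb C^{d+1}$. The covectors $(1)$, $(c_ik_i^{n-1})$ and $(e_ik_i^{m-1})$ are conormal to $C$. So all $3\times3$ minors formed from them vanish on $C$.

Each minor is a nonzero polynomial in three of the $k_i$. If $d\ge4$, some three coordinates are algebraically independent on $C$, which is a contradiction.

Let $d=3$. Regard $C$ as a projective plane curve, and assume it is not a line $k_i+k_j=0$. No $k_i$ vanishes identically on $C$, since $c_1k_1^n+c_2k_2^n+c_3(-k_1-k_2)^n\not\equiv0$. Take a branch of $C$ at a point where $k_0=0$.

Suppose another coordinate, say $k_1$, also vanishes there. Put $k_2=1$, $k_1=s-k_0$ and $k_3=-1-s$, so that $s\not\equiv0$. The two equations take the form
$$s\cdot(\text{unit})=c'k_0^n,\qquad s\cdot(\text{unit})=e'k_0^m,$$
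with constants $c',e'$. Comparing orders of vanishing gives a contradiction. So $k_1k_2k_3\ne0$ at the point.

Because the minors vanish,
$$e_ik_i^{m-1}=\alpha+\beta c_ik_i^{n-1}\qquad(i=0,\dots,3).$$
The equations for $i=0,1$ show that $\alpha,\beta$ are holomorphic on the branch, with $\alpha=0$ and $\beta\neq0$ at the point. Rescale the homogeneous coordinates so that $\beta\equiv1$. Then $\alpha=e_0k_0^{m-1}-c_0k_0^{n-1}$. For $i=1,2,3$, the implicit function theorem gives
$$k_i=k_i^0+\frac{\alpha}{(m-n)c_i(k_i^0)^{n-2}}+O(\alpha^2),$$
where $k_i^0$ is the value at the point.

Summing over $i=1,2,3$ gives $k_0=O(k_0^{n-1})$, so $n=2$. The first order terms then give
$$\frac{m-1}{c_0}=\sum_{i=0}^3\frac1{c_i}.$$
The same holds with any index in place of 0. Hence all $c_i$ are equal and $m=5$. ∎

## Appendix 2. The Kaup–Newell hierarchies

This material is standard [6, 18]. Let $\mathfrak g=\mathfrak{sl}_{N+1}$ for $\varepsilon=0$, and $\mathfrak g=\mathfrak{so}_{N+2}$ for $\varepsilon=1$. The algebra has a grading $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ by the eigenvalues of $\operatorname{ad}H$, with $\mathfrak g_{\pm1}\cong\mathbb C^N$ and
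$$[[X,Y],Z]=\{X,Y,Z\}\qquad(X,Z\in\mathfrak g_{\pm1},\ Y\in\mathfrak g_{\mp1}).$$
Superscripts $+,0,-$ denote the graded components.

Put $Q=Q^++Q^-$ and $\mathcal B_1=\zeta^2H+\zeta Q$. Formal dressing [18] gives a series $R=H+\sum_{j\ge1}R_j\zeta^{-j}$ with $R_x=[\mathcal B_1,R]$. Its coefficients $R_j$ are differential polynomials vanishing at $Q=0$.

Any Laurent series $W$ in $\zeta^{-1}$ with such coefficients that solves $W_x=[\mathcal B_1,W]$ is zero. Indeed, its part of lowest degree in $Q$ solves $W_x=\zeta^2[H,W]$. The $\mathfrak g_0$-component of this part is constant, hence zero. Its other components vanish by inspection of the highest power of $\zeta$.

So $R$ is unique. Consequently it is equivariant, $R_j$ has weight $j/2$ when $Q$ has weight $\frac12$, and $R_j$ lies in $\mathfrak g_0$ for even $j$ and in $\mathfrak g_1\oplus\mathfrak g_{-1}$ for odd $j$. The first terms are
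$$R_1=Q,\qquad R_2=-[Q^+,Q^-],\qquad R_3^\pm=\pm Q_x^\pm-\{Q^\pm,Q^\mp,Q^\pm\}.$$

Let $\mathcal B_n=(\zeta^{2n}R)_{>0}$. The zero curvature equation for $\mathcal B_1$ and $\mathcal B_n$ is
$$Q_{t_n}=DR_{2n-1},$$
with linear part $(Q_n^+,(-1)^{n-1}Q^-_n)$. Applying the uniqueness argument to $W=R_{t_n}-[\mathcal B_n,R]$ gives $R_{t_n}=[\mathcal B_n,R]$. Taking positive parts yields
$$\partial_{t_n}\mathcal B_m-\partial_{t_m}\mathcal B_n+[\mathcal B_m,\mathcal B_n]=0$$
for all $m,n$, and hence the flows commute. The second flow,
$$Q^\pm_t=\pm Q^\pm_{xx}-\{Q^\pm,Q^\mp,Q^\pm\}_x,$$
has data $L^\pm=-2r\mathcal D(A)$.
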